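\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\End}{End}

\title{Nichols Algebras and the Irreducible Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible quantum flag manifolds for which the holomorphic and anti-holomorphic exterior algebras of the Heckenberger--Kolb calculus are Nichols algebras. For every $q$ which is not a root of unity, and with no covariance assumption on the braiding, they are precisely the quantum Grassmannians and the quantum quadrics. For both families the braiding can be chosen to be of Hecke type.
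\end{abstract}

\maketitle

\section{Introduction}

The Nichols algebra of a braided vector space generalises the symmetric and exterior algebras, with a solution of the braid equation taking the place of the flip. Since the work of Woronowicz \cite{Wo}, it has been a standard source of higher forms in noncommutative geometry. It is therefore natural to ask which of the exterior algebras occurring in quantum group theory are of this form.

The irreducible quantum flag manifolds $\cO_q(G/L_S)$ provide a distinguished family of examples. Heckenberger and Kolb \cite{HK1,HK2} showed that each carries a canonical holomorphic and a canonical anti-holomorphic calculus of classical dimension. Under Takeuchi's equivalence these correspond to finite-dimensional algebras $V^{(\bullet,0)}$ and $V^{(0,\bullet)}$, which are quantum exterior algebras in the sense of Berenstein and Zwicknagl \cite{BZ}.

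Krutov, \'O Buachalla and Strung proved that for the quantum Grassmannians both are Nichols algebras of Yetter--Drinfeld modules over $\cO_q(L_S)$ \cite[Theorem 1.1]{KOS}. Their braidings are of Hecke type only for projective spaces. They conjectured that the calculi of all irreducible quantum flag manifolds are Nichols algebras \cite[Conjecture 5.2]{KOS}. More recently, Carotenuto, Del Donno, \'O Buachalla and Razzaq \cite{CDOR} presented the relations of every Heckenberger--Kolb calculus as the \emph{image} of $1+c$, for a covariant braiding $c$. A Nichols algebra presentation requires them to be the \emph{kernel} of such an operator.

In this paper we decide in every case whether such a presentation of $V^{(0,\bullet)}$ exists, allowing arbitrary braidings. The answer is positive for the quadrics, where we construct Hecke symmetries using the glueing operation of Gurevich and Majid--Markl \cite{Gu,MM}. Outside the Grassmannians and the quadrics it is negative. Thus the conjecture fails even when all covariance is dropped and one asks only for an isomorphism of algebras. A non-existence result of a similar kind, for Hecke symmetries and certain regular algebras on three generators, is due to Skryabin \cite{Sk}.

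The main difficulty is that an arbitrary braiding comes with no symmetry, so representation theory does not apply. We show that symmetry is forced. The Nakayama automorphism shows that the braiding preserves heights of roots. We then conjugate by the $m$th power of a root vector in the quadratic dual algebra, and interpolate in $m$ to the value $q^m=-1$ (with $q$ the parameter of a long root). This produces sign automorphisms commuting with the braiding. Heights and signs determine enough weights to reduce the problem to a few coefficients of the braid equation.

Our Hecke symmetries preserve weights, but we do not claim that they are $U_q(\mathfrak l_S)$-equivariant. The positive half of the result is accordingly a statement about the algebras $V^{(\bullet,0)}$ and $V^{(0,\bullet)}$. The corresponding question for the full Dolbeault double complex is not treated here.

\subsection{Summary of Results}

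In \S2 we collect the facts we need about Nichols algebras and quantum exterior algebras. In \S3 we construct the Hecke symmetries. In \S4 we establish the automatic symmetries of a braiding, and in \S5 we use them to exclude the remaining cases. Together these sections prove the following.

\begin{thm}\label{main}
Let $q\in\CC^\times$ not be a root of unity, let $\cO_q(G/L_S)$ be an irreducible quantum flag manifold, and let $\Lambda$ be either $V^{(0,\bullet)}$ or $V^{(\bullet,0)}$. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ is isomorphic, as an algebra, to the Nichols algebra of some braided vector space.
\item $\Lambda$ is the Nichols algebra of a braiding of Hecke type on $\Lambda^1$.
\item $G/L_S$ is a Grassmannian or a quadric.
\end{enumerate}
\end{thm}

The cases excluded by (3) are the Lagrangian Grassmannians (type $C_n$, $n\ge3$), the spinor varieties (type $D_n$, $n\ge5$), the Cayley plane (type $E_6$) and the Freudenthal variety (type $E_7$).

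\section{Preliminaries}

\subsection{Nichols algebras}

A \emph{braiding} on a vector space $V$ is an invertible operator $\sigma$ on $V\ot V$ with $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, where $\sigma_1=\sigma\ot1$ and $\sigma_2=1\ot\sigma$. As in \cite{KOS}, we work with the Nichols algebra $\fB(V,-\sigma)$. Its space of relations in degree two is $\ker(1-\sigma)$. Its opposite algebra is $\fB(V,-\sigma^\op)$, where $\sigma^\op$ is the conjugate of $\sigma$ by the flip.

A \emph{Hecke symmetry} with parameter $Q$ is a braiding satisfying
\begin{equation}\label{hecke}
(\sigma-1)(\sigma+Q)=0.
\end{equation}
If $Q$ is not a root of unity, then $\fB(V,-\sigma)=\mathcal T(V)/\langle\ker(1-\sigma)\rangle$ by \cite[Proposition 3.4]{AS}.

\subsection{Quantum exterior algebras}\label{sec:ext}

Let $\Delta$ be the set of positive roots of $\mathfrak g$ which are not roots of $\mathfrak l_S$. Put $N=|\Delta|$, and let $h_\beta$ be the height of $\beta$. The shortest roots have square length $2$, and in simply laced types every root counts as long. We put
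\[
v=q^{(\theta,\theta)/2},\qquad Q=v^2,
\]
where $\theta$ is the highest root. For $\beta,\gamma\in\Delta$ we have $(\beta,\gamma)\ge0$, and distinct elements of equal height are orthogonal. If $\beta$ is long and $\gamma\ne\beta$, then $(\gamma,\beta^\vee)\in\{0,1\}$.

The algebras $V^{(\bullet,0)}$ and $V^{(0,\bullet)}$ are the quantum exterior algebras of two dual irreducible $U_q(\mathfrak l_S)$-modules; see \cite{HK2} and \cite[\S5.1]{KOS}. The Chevalley involution identifies each with the opposite of the other. It therefore suffices to treat
\[
\Lambda=\mathcal T(V)/\langle R\rangle,\qquad R=S^2_qV,
\]
where $V$ has a basis of vectors $x_\beta$ of weight $\beta\in\Delta$. The module $V\ot V$ is multiplicity free, and $R$ is its submodule with the character of the symmetric square. The algebra $\Lambda$ is Frobenius, with one-dimensional top component $\Lambda^N$ \cite[Proposition 4.11]{KTS}.

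Let $A=\mathcal T(V^*)/\langle R^\perp\rangle$, with generators $f_\beta$ dual to the $x_\beta$. This is the quantum Schubert cell algebra generated by the root vectors for $\Delta$; see \cite[Main Theorem 5.6]{Zw} and \cite[\S3]{KTS}. Every ordering of $\Delta$ which refines the height comes from a reduced word. Hence ordered monomials form a basis of $A$, and the Levendorskii--Soibelman relations \cite{LS} take the form
\begin{equation}\label{LS}
f_\gamma f_\beta=q_{\beta\gamma}f_\beta f_\gamma+\Omega_{\beta\gamma},\qquad
q_{\beta\gamma}=q^{k_\beta(\gamma)},\qquad
k_\beta(\gamma)=\operatorname{sgn}(h_\gamma-h_\beta)\,(\beta,\gamma),
\end{equation}
after replacing $q$ by $q^{-1}$ if the conventions require it. Here $\Omega_{\beta\gamma}$ is a combination of products $f_\mu f_\nu$ with $\mu+\nu=\beta+\gamma$, and with $h_\mu,h_\nu$ strictly between $h_\beta$ and $h_\gamma$.

If $\beta$ is long, then $x_\beta\ot x_\beta\in R$. If moreover $(\gamma,\beta^\vee)=1$, then $\beta+\gamma$ is a sum of two elements of $\Delta$ in only one way. In that case $\Omega_{\beta\gamma}=0$ and $x_\beta\ot x_\gamma+q_{\beta\gamma}x_\gamma\ot x_\beta\in R$.

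We filter $A$ by giving $f_\beta$ degree $h_\beta^2$. By strict convexity, the associated graded algebra is the quantum affine space with relations $f_\gamma f_\beta=q_{\beta\gamma}f_\beta f_\gamma$. In particular $A$ is a domain. \emph{Leading terms} always refer to this filtration.

\subsection{Quadric faces}

Suppose that $\mathfrak g$ is not of type $A$, and let $\lambda$ be a sum of two orthogonal long elements of $\Delta$. We call $F=\{\nu\in\Delta\mid\lambda-\nu\in\Delta\}$ a \emph{quadric face}. It is the subset of $\Delta$ on which $(\lambda,-)$ is maximal. We write $\nu'=\lambda-\nu$ and $z_\nu=x_\nu\ot x_{\nu'}$, and we let $V_F$ be the span of the $x_\nu$ with $\nu\in F$.

\begin{lemma}\label{face}
The elements of $F$ can be labelled $1<\dots<r<*<r'<\dots<1'$, where $*=*'$ is omitted if $|F|$ is even, so that after rescaling the basis $R\cap(V_F\ot V_F)$ is spanned by
\begin{gather}
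x_\mu\ot x_\mu\quad(\mu\ne*),\qquad x_\mu\ot x_\nu+v\,x_\nu\ot x_\mu\quad(\mu<\nu,\ \nu\ne\mu'),\label{face1}\\
z_i+z_{i'}+(1-Q)\sum_{j<i}z_{j'}\quad(1\le i\le r),\qquad z_*+\sum_{j\le r}z_{j'}.\label{face2}
\end{gather}
The last vector is omitted if $|F|$ is even. If $\mu<\nu$ and $\nu\neq\mu'$, then $h_\mu<h_\nu$.
\end{lemma}

\begin{proof}
The Weyl group of $\mathfrak l_S$ is transitive on the possible weights $\lambda$. For antidominant $\lambda$, the face comes from the subdiagram of a quadric, and $V_F$ is the vector representation of its orthogonal Levi factor. The listed vectors then span the annihilator of the relations of quantum Euclidean space \cite{FRT}. After rescaling, these relations are $f_\nu f_\mu=vf_\mu f_\nu$ for $\mu<\nu$, $\nu\ne\mu'$, together with
\begin{equation}\label{eucl}
f_{i'}f_i=f_if_{i'}+(1-Q)\sum_{i<j\le r}f_jf_{j'}+f_*^2.
\end{equation}

Now let $\alpha_k\in S$ satisfy $(\lambda,\alpha_k)<0$. Each $x_\nu$ with $\nu\in F$ is a lowest weight vector for the corresponding $U_q(\mathfrak{sl}_2)$, say of weight $-n_\nu$. The coproduct formula for divided powers gives
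\[
E_k^{(n_\mu+n_\nu)}(x_\mu\ot x_\nu)=E_k^{(n_\mu)}x_\mu\ot E_k^{(n_\nu)}x_\nu .
\]
This carries the description of $R$ from $F$ to $s_kF$. The difference of two non-opposite elements of $F$ is a root orthogonal to $\lambda$, so $s_k$ preserves its sign. The lemma follows by induction.
\end{proof}

\section{Hecke symmetries for the Grassmannians and the quadrics}

\subsection{Glueing}

Let $\sigma$ be any operator satisfying \eqref{hecke}, and put $Y=\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2$. Then
\begin{equation}\label{Y}
Y\sigma_1=(1-Q-\sigma_2)Y,\qquad Y\sigma_2=(1-Q-\sigma_1)Y,
\end{equation}
so $\ker Y$ is stable under $\sigma_1$ and $\sigma_2$. This gives a short proof of the following form of the glueing construction of \cite{Gu,MM}.

\begin{lemma}\label{glue}
Let $\Theta_{ij}\colon W_i\ot W_j\to W_j\ot W_i$, for $i\le j$, be isomorphisms satisfying the braid relation on $W_i\ot W_j\ot W_k$ whenever $i\le j\le k$. Suppose that each $\Theta_{ii}$ satisfies \eqref{hecke}. Define $\sigma$ to be $\Theta_{ii}$ on $W_i\ot W_i$ and, for $i<j$,
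\[
\sigma=\Theta_{ij}+1-Q\ \text{ on }W_i\ot W_j,\qquad \sigma=Q\,\Theta_{ij}^{-1}\ \text{ on }W_j\ot W_i .
\]
Then $\sigma$ is a Hecke symmetry on $\bigoplus W_i$. Its fixed space is spanned by the fixed spaces of the $\Theta_{ii}$ and the vectors $w+\Theta_{ij}w$ with $i<j$.
\end{lemma}

\begin{proof}
Equation \eqref{hecke} and the description of the fixed space are immediate. Inverting the assumed braid relations shows that $Y$ vanishes on $W_k\ot W_j\ot W_i$ for $i\le j\le k$. These subspaces generate the third tensor power under $\sigma_1$ and $\sigma_2$, so $Y=0$.
\end{proof}

For a space with an ordered basis $(x_i)$, the \emph{standard} Hecke symmetry $H$ fixes $x_i\ot x_i$ and satisfies, for $i<j$,
\[
H(x_i\ot x_j)=v\,x_j\ot x_i+(1-Q)\,x_i\ot x_j,\qquad H(x_j\ot x_i)=v\,x_i\ot x_j .
\]

\subsection{The construction}

\begin{thm}\label{positive}
For every Grassmannian and every quadric there is a weight-preserving Hecke symmetry $\sigma$ on $V$, with parameter $Q$, such that $\Lambda=\fB(V,-\sigma)$.
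\end{thm}

\begin{proof}
It is enough to arrange that $\ker(1-\sigma)=R$.

\emph{Grassmannians.} Here $A$ is an algebra of quantum matrices \cite{BZ}. Let $W_i$ be the span of the $i$th row $(x_{ik})_k$. Identifying all the rows, put $\Theta_{ii}=H$ and $\Theta_{ij}=vH^{-1}$ for $i<j$. The hypotheses of Lemma \ref{glue} follow from the braid relation for $H$. The fixed space is spanned by the squares of the basis vectors, the vectors $x\ot y+v\,y\ot x$ with $x$ preceding $y$ in a row or a column, and
\[
x_{ik}\ot x_{jl}+x_{jl}\ot x_{ik},\qquad x_{il}\ot x_{jk}+x_{jk}\ot x_{il}+(v-v^{-1})\,x_{jl}\ot x_{ik},
\]
for $i<j$ and $k<l$. This is the annihilator of the quantum matrix relations.

\emph{Quadrics.} Here $\Delta$ is a single quadric face. Let $W_1$ be spanned by the $x_i$ and $W_3$ by the $x_{i'}$. Let $W_2$ be $\CC x_*$ if $N$ is odd, and zero otherwise. Take $\Theta_{ii}$ to be standard for the order of Lemma \ref{face}, and take $\Theta_{12}$ and $\Theta_{23}$ to be $v$ times the flip. Put
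\[
\Theta_{13}(x_i\ot x_{k'})=v\,x_{k'}\ot x_i\quad(k\ne i),\qquad \Theta_{13}(z_i)=z_{i'}+(1-Q)\sum_{j<i}z_{j'}.
\]
Let $z=\sum_{j\le r}z_{j'}\in W_3\ot W_1$. For $x\in W_1$ and $y\in W_3$ the definitions give
\begin{equation}\label{mate}
(1\ot\Theta_{11})(z\ot x)=(\Theta_{13}\ot1)(x\ot z),\qquad
(\Theta_{33}\ot1)(y\ot z)=(1\ot\Theta_{13})(z\ot y).
\end{equation}
Regard $W_1$ as the vector comodule of quantum $GL_r$, with the braiding $c$ of the comodule category normalised by $c_{W_1,W_1}=H$. Regard $W_3$ as its dual, with coevaluation $z$. Then \eqref{mate} says that $\Theta_{13}=c_{W_3,W_1}^{-1}$ and $\Theta_{33}=c_{W_3,W_3}$. So the required braid relations follow from the naturality of $c$, those involving $W_2$ being trivial. Let $\sigma^0$ be the Hecke symmetry given by Lemma \ref{glue}. If $N$ is even, its fixed space is $R$ and we take $\sigma=\sigma^0$.

If $N$ is odd, let $\sigma$ agree with $\sigma^0$ on all basis tensors except $z_*$, and put
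\[
\sigma(z_*)=z_*+(1-\sigma^0)z=z_*+z-\sum_{j\le r}Q^{r+1-j}z_j .
\]
Then $\sigma$ fixes $w=z_*+z$, satisfies \eqref{hecke}, and has fixed space $R$. The operator $Y$ vanishes on basis tensors with at most one factor $x_*$, since $\sigma$ and $\sigma^0$ agree there. By \eqref{mate},
\[
\sigma_1\sigma_2(w\ot x)=Q\,x\ot w,\qquad \sigma_2\sigma_1(y\ot w)=Q\,w\ot y\qquad(x\in W_1,\ y\in W_3).
\]
So $Y$ kills $w\ot x$ and $y\ot w$, and hence $z_*\ot x$ and $y\ot z_*$. By \eqref{Y} it kills all basis tensors with two factors $x_*$. Finally,
\begin{align*}
\sigma_1\sigma_2(w\ot x_*)=x_*\ot w&+\sum_jx_{j'}\ot(x_j\ot x_*+v\,x_*\ot x_j)\\
&-v\sum_jQ^{r+1-j}x_j\ot(x_*\ot x_{j'}+v\,x_{j'}\ot x_*)
\end{align*}
lies in $V\ot R$. Hence $Y(w\ot x_*)=0$, and so $Y=0$.
\end{proof}

For $N=3$ the resulting Hecke symmetry is of Cremmer--Gervais type \cite{CG}.

\section{Automatic symmetries of a braiding}\label{sec:sym}

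From now on we are in one of the four cases excluded by Theorem \ref{main}(3), and $\sigma$ is a braiding on $V$ with $\ker(1-\sigma)=R$. We aim for a contradiction.

In types $C_n$ and $D_n$ we write $ij$ for the root $e_i+e_j$, numbering the coordinates so that its height is $i+j$ up to a constant. In types $E_6$ and $E_7$ we use Bourbaki's numbering, with crossed nodes $\alpha_1$ and $\alpha_7$ respectively.

The flip carries $R$ to the corresponding space for $q^{-1}$. Every statement about $\sigma$ therefore has a \emph{mirror image}, obtained by applying it to $\sigma^\op$.

\subsection{Heights}

Define $T_{\gamma\beta}\in\End(V)$ by $\sigma(x_\beta\ot\xi)=\sum_\gamma T_{\gamma\beta}\xi\ot x_\gamma$.

\begin{defn}
Let $X\ne0$ be a finite-dimensional $\mathbb Z$-graded vector space, and write $M(A)=\End(X)\ot A$. An algebra map
\[
\phi\colon A\to M(A),\qquad \phi(f_\gamma)=\sum\nolimits_\beta T_{\gamma\beta}\ot f_\beta,
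\]
is \emph{admissible} if each $T_{\gamma\beta}\in\End(X)$ has degree $h_\beta-h_\gamma$, and if there are $\widetilde T_{\mu\gamma}\in\End(X)$ with
\begin{equation}\label{rigid}
\sum\nolimits_\gamma\phi(f_\gamma)\widetilde T_{\mu\gamma}=1\ot f_\mu\qquad(\mu\in\Delta).
\end{equation}
\end{defn}

The next proof is a version of the known relation between the Nakayama automorphism and the square of an antipode \cite{CWZ}. For Hecke symmetries, compare \cite{Gu,Sk}.

\begin{prop}\label{height}
The braiding $\sigma$ preserves the total height, and its coefficients $T_{\gamma\beta}$ define an admissible map with $X=V$.
\end{prop}

\begin{proof}
The braid relation gives $\sigma_1\sigma_2(R\ot V)=V\ot R$. Hence $\phi$ is an algebra map, and $\sigma$ extends multiplicatively to an isomorphism $\Lambda\ot V\to V\ot\Lambda$. Likewise it extends to $V\ot\Lambda\to\Lambda\ot V$. For $0\ne\vol\in\Lambda^N$ these maps are given by
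\[
\vol\ot\xi\mapsto g\xi\ot\vol,\qquad \xi\ot\vol\mapsto\vol\ot g'\xi,
\]
for some $g,g'\in GL(V)$.

Define $\eta\in GL(V)$ by $wx=\eta(x)w$ for $w\in\Lambda^{N-1}$. The multiplication is equivariant, so $\eta$ intertwines the action of the semisimple part of $U_q(\mathfrak l_S)$ with its twist by the square of the antipode. By Schur's lemma $\eta x_\beta=\eta_\beta x_\beta$, where $\eta_\beta$ is a constant times $q^{\pm2h_\beta}$. It suffices to find $\widetilde T$ and to show that $\sigma$ commutes with $\eta\ot\eta$.

Choose $w_\mu\in\Lambda^{N-1}$ with $x_\beta w_\mu=\delta_{\beta\mu}\vol$. Write $\sum_\gamma U_{\gamma\mu}\xi\ot w_\gamma$ for the image of $w_\mu\ot\xi$. Braiding $x_\beta w_\mu$ and $w_\mu x_\beta$ past $\xi$ gives
\[
\sum\nolimits_\gamma T_{\gamma\beta}U_{\gamma\mu}=\delta_{\beta\mu}\,g,\qquad
\sum\nolimits_\gamma\eta_\gamma U_{\gamma\mu}T_{\gamma\beta}=\delta_{\beta\mu}\,\eta_\beta\, g .
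\]
The first identity gives \eqref{rigid} with $\widetilde T_{\mu\gamma}=U_{\gamma\mu}g^{-1}$. In terms of matrix units, put $\mathsf R=\sum E_{\gamma\beta}\ot T_{\gamma\beta}$ and $\widetilde{\mathsf R}=\sum E_{\mu\gamma}\ot\widetilde T_{\mu\gamma}$. Thus $\mathsf R$ is $\sigma$ followed by the flip, and $\widetilde{\mathsf R}$ is its inverse in $\End(V)^\op\ot\End(V)$, or equivalently in $\End(V)\ot\End(V)^\op$. The second identity and its mirror image read
\[
\widetilde{\mathsf R}=(\eta\ot g)\,\mathsf R^{-1}(\eta\ot g)^{-1}=(g'\ot\eta^{-1})\,\mathsf R^{-1}(g'\ot\eta^{-1})^{-1}.
\]
So $\mathsf R$ commutes with $g'^{-1}\eta\ot\eta g$. By the braid relation on $V\ot\Lambda^N\ot V$, it also commutes with $g'^{-1}\ot g$, and hence with $\eta\ot g^{-1}\eta g$. By the braid relation on $\Lambda^N\ot V\ot V$, the map $g\ot g$ preserves $R$. Thus $g$ extends to an automorphism of $\Lambda$, and so commutes with $\eta$.
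\end{proof}

\subsection{Tame roots}

Let $\phi$ be any admissible map. Fix $\beta\in\Delta$ and put $f=f_\beta$. For each $a\in A$ there is a constant $c$ such that
\begin{equation}\label{ore}
f^ma\in Af^{m-c},\qquad af^m\in f^{m-c}A\qquad(m\ge c).
\end{equation}
Indeed, the elements with this property form a subalgebra. It contains each $f_\mu$ by induction on $|h_\mu-h_\beta|$, because $f^mf_\mu-q_{\mu\beta}^mf_\mu f^m$ is a combination of the elements $f^j\Omega_{\mu\beta}f^{m-1-j}$. So the Ore localisation $A[f^{-1}]$ exists, and its automorphism $\kappa(a)=faf^{-1}$ is locally finite. We let $\kappa$ act entrywise on matrices.

An \emph{exponential polynomial} is a vector-valued function on $\mathbb Z$ of the form $u(m)=\sum_\lambda\lambda^mu_\lambda(m)$, with finitely many \emph{exponents} $\lambda\in\CC^\times$ and with polynomials $u_\lambda$. This expression is unique.

\begin{defn}
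The root $\beta$ is \emph{tame} for $\phi$ if there is a constant $c$ with $\phi(f)^m\in M(A)f^{m-c}$ for all $m\ge c$.
\end{defn}

\begin{lemma}\label{exp}
If $\beta$ is tame, then $\phi(f)$ is invertible in $M(A[f^{-1}])$, so $\phi$ extends to $A[f^{-1}]$. Both $\Psi(m)=\phi(f)^mf^{-m}$ and $\Psi(m)^{-1}$ are exponential polynomials, and
\begin{equation}\label{conj}
\phi(\kappa^m(a))\,\Psi(m)=\Psi(m)\,\kappa^m(\phi(a)).
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ act on $X\ot A$ through $\phi$. By \eqref{rigid} this module is generated by $X$, so it is free by comparison of Hilbert series. As $A$ is a domain, $\phi(f)$ acts injectively. Hence $L(y)=\phi(f)yf^{-1}$ is an injective operator on $M(A[f^{-1}])$.

By tameness the elements $L^m(1)$, $m\ge0$, lie in the finite-dimensional space $\End(X)\ot A_cf^{-c}$, where $A_c$ is the component of degree $c$. So $L$ is bijective on their span. Thus $\phi(f)$ has a right inverse, and being injective it is invertible. Moreover $\Psi(m)=L^m(1)$ is an exponential polynomial, and so is $\Psi(m)^{-1}=\kappa^m(\Psi(-m))$. Equation \eqref{conj} follows from the definitions.
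\end{proof}

\begin{lemma}\label{crit}
Let $K$ be a possibly empty set of tame roots, and let $\beta\in\Delta$. Suppose that for every $\gamma\in K$ we have $\Omega_{\beta\gamma}=0$, and that $k_\gamma(\beta)$ is the largest or the smallest value of $k_\gamma$. If $\beta$ is the unique lowest, or the unique highest, element of
\[
B=\{\mu\in\Delta\mid k_\gamma(\mu)=k_\gamma(\beta)\text{ for all }\gamma\in K\},
\]
then $\beta$ is tame.
\end{lemma}

\begin{proof}
Let $s\neq0$ be a weight component of an entry of $\phi(f_\beta)^l$, in a homogeneous basis of $X$. It has degree $l$ and height $lh_\beta+O(1)$. Here and below the bounds are independent of $l$ and $s$.

For $\gamma\in K$, let $\kappa$ and $\Psi$ be attached to $\gamma$. By \eqref{conj},
\[
\kappa^m\big(\phi(f_\beta)^l\big)=q_{\beta\gamma}^{\,lm}\,\Psi(m)^{-1}\phi(f_\beta)^l\,\Psi(m).
\]
So $s$ is killed by a polynomial in $\kappa$ whose roots lie in $q_{\beta\gamma}^{\,l}E$, for a finite set $E$ independent of $l$. The same is then true of the leading term of $s$. Since $q$ is not a root of unity, any monomial $\prod f_\mu^{n_\mu}$ in this leading term satisfies
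\[
\sum n_\mu k_\gamma(\mu)=l\,k_\gamma(\beta)+O(1).
\]
By extremality $n_\mu=O(1)$ for $\mu\notin B$. The estimate for the height then gives $n_\mu=O(1)$ for all $\mu\ne\beta$. In particular $s$ has weight $l\beta+O(1)$.

Every other ordered monomial in $s$ has the same degree and height, and no larger filtration degree. It therefore satisfies $\sum n_\mu(h_\mu-h_\beta)^2=O(1)$. The roots of height $h_\beta$ are linearly independent, so comparing weights again gives $n_\mu=O(1)$ for all $\mu\ne\beta$. Now \eqref{ore} shows that $\beta$ is tame.
\end{proof}

We apply this to the following set $\Pi$ of long roots:
\[
\begin{array}{ll}
C_n: & 11,\ 22,\ \dots,\ nn;\\
D_n: & 12,\ 13,\ \dots,\ 1(n-1),\ (n-1)n;\\
E_6: & \alpha_1,\ \alpha_1+\alpha_3,\ \alpha_1+\alpha_3+\alpha_4,\ \theta;\\
E_7: & \alpha_7,\ \alpha_7+\alpha_6,\ \alpha_7+\alpha_6+\alpha_5,\ \alpha_7+\alpha_6+\alpha_5+\alpha_4,\ \theta,\ \theta-\alpha_1 .
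\end{array}
\]

\begin{lemma}\label{list}
\textup{(a)} Every $\beta\in\Pi$ is tame for every admissible map. In type $C_n$, so is $12$.

\textup{(b)} For every $\beta\in\Pi$ there is a $\mu$ with $\Omega_{\mu\beta}\ne0$.

\textup{(c)} Let $\lambda$ be an element of height zero in the root lattice of $\mathfrak l_S$, with $(\lambda,\beta^\vee)$ even for all $\beta\in\Pi$. In type $C_n$ all coordinates of $\lambda$ are even. In type $D_n$ they all have the same parity. In types $E_6$ and $E_7$ the element $\lambda/2$ lies in the root lattice. In no case is $\lambda$ a difference of two distinct elements of $\Delta$.
\end{lemma}

\begin{proof}
(a) We use Lemma \ref{crit} repeatedly. The lowest and highest elements of $\Delta$ are tame, taking $K=\emptyset$.

In type $C_n$, take $K=\{ii\}$ for $i(i+1)$, and then $K=\{i(i+1)\}$ for $(i+1)(i+1)$.

In type $D_n$, take $K=\{12\}$ for $13$. Next take $K=\{12,13\}$ for $1n$, which is the unique highest element of $B=\{23,14,\dots,1n\}$ because $n\ge5$. Then take $K=\{12,\dots,1(k-1),1n\}$ for $1k$.

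In type $E$, the listed roots form a chain starting at the bottom of $\Delta$ and a chain starting at the top. Each is the only root of its height in $\Delta$, and we take $K$ to consist of its predecessors in its chain.

(b) By \eqref{eucl}, this is clear in type $C_n$. In the other types it suffices to place $\beta$ in a quadric face with a label other than $r$ and $r'$. In type $D_n$ the faces correspond to indices $i<j<k<l$, with $\{r,r'\}=\{il,jk\}$. We choose indices which include $1$, $n$ and those of $\beta$. In type $E$, the lower chain carries the labels $1,\dots,r-1$ in the antidominant face. The upper chain carries labels among $1',2'$ in the dominant face.

(c) Types $C_n$ and $D_n$ are immediate. In type $E$ write $\lambda=\sum c_i\alpha_i$. For $E_6$ we have $c_1=0$, and the listed roots show in turn that $c_3$, $c_4$, $c_2+c_5$ and $c_2$ are even. Then $c_6$ is even because the height is zero. For $E_7$ we have $c_7=0$, and they show that $c_6$, $c_5$, $c_4$, $c_2+c_3$, $c_1$ and $c_3$ are even.

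For the last assertion, two distinct elements of equal height are orthogonal. In type $C_n$ they are not both long, so their difference has an odd coordinate. In type $D_n$ it has exactly four odd coordinates, and in type $E$ it has square length $4$.
\end{proof}

\subsection{Signs}

Since $v$ is not a root of unity and $\CC^\times$ is divisible, we can fix a group homomorphism
\[
\chi\colon\CC^\times\to\CC^\times\qquad\text{with}\qquad\chi(v)=-1,\quad\chi(-1)=1.
\]
For an exponential polynomial put $u(\chi)=\sum_\lambda\chi(\lambda)u_\lambda(0)$. This evaluation respects sums, products and linear maps. For $P\in GL(X)$, let $\chi(P)$ be the value of $P^m$ at $\chi$. It acts by $\chi(\lambda)$ on the generalised $\lambda$-eigenspace of $P$. Interpolating conjugation by powers of an Ore element is an idea familiar from Mathieu's twisted localisation \cite{Ma}.

For $\beta\in\Pi$, let $\eps_\beta$ act on $x_\mu$ and on $f_\mu$ by $(-1)^{(\mu,\beta^\vee)}=\chi(q_{\beta\mu})$. It defines an automorphism of $A$.

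\begin{lemma}\label{liouville}
Let $\phi$ be admissible, let $\beta\in\Pi$, and put $\eps=\eps_\beta$. Then $T_{\beta\beta}$ is invertible, $G=\Psi(\chi)$ equals the constant matrix $\chi(T_{\beta\beta})$, and
\begin{equation}\label{inter}
\phi(\eps(a))\,G=G\,\eps(\phi(a))\qquad(a\in A).
\end{equation}
\end{lemma}

\begin{proof}
If $(\mu,\beta)\neq0$, then $\kappa^m(f_\mu)=q_{\mu\beta}^mf_\mu$. If $(\mu,\beta)=0$, then the two roots in any term of $\Omega_{\mu\beta}$ both pair to $1$ with $\beta^\vee$, and their heights lie on the same side of $h_\beta$ as $h_\mu$. So $\kappa(\Omega_{\mu\beta})=\lambda\,\Omega_{\mu\beta}$ with $\lambda=Q^{\pm1}$, and
\begin{equation}\label{flow}
\kappa^m(f_\mu)=f_\mu+\frac{\lambda^m-1}{\lambda-1}\,\Omega_{\mu\beta}f^{-1}.
\end{equation}
In both cases the value at $\chi$ is $\eps(f_\mu)$. Evaluating \eqref{conj} at $\chi$ gives \eqref{inter}, with $G\in M(A[f^{-1}])$ of degree zero.

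Let $k\ge0$ be minimal with $Gf^k\in M(A)$, and suppose that $k\ge1$. By \eqref{inter} we have $G\,\eps(\phi(f_\gamma))f^k\in M(A)$ for all $\gamma$. By \eqref{rigid} it follows that $Gf_\mu f^k=(Gf^k)\,\kappa^{-k}(f_\mu)$ lies in $M(A)$ for all $\mu$. Choose $\mu$ with $\Omega=\Omega_{\mu\beta}\ne0$. Since $\lambda^{k}\neq1$, equation \eqref{flow} gives $(Gf^k)\,\Omega\in M(A)f$.

However, right multiplication by $\Omega$ is injective on $A/Af$. Indeed, a non-zero class has a representative whose leading term is not divisible by $f$, and the leading term of $\Omega$ does not involve $f$. So the leading term of the product is not divisible by $f$. We conclude that $Gf^k\in M(A)f$, against the minimality of $k$.

Hence $G$ is constant. Since $\beta$ is long, $f_\mu\mapsto\delta_{\mu\beta}$ is a character of $A[f^{-1}]$. It sends $\Psi(m)$ to $T_{\beta\beta}^m$, which gives the remaining assertions.
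\end{proof}

We now return to the admissible map defined by $\sigma$.

\begin{prop}\label{sign}
For every $\beta\in\Pi$, the braiding $\sigma$ commutes with $\eps_\beta\ot\eps_\beta$, and $\chi(T_{\beta\beta})=\eps_\beta$.
\end{prop}

\begin{proof}
Put $\phi^{(2)}=(\mathrm{id}\ot\phi)\circ\phi$. The braid relation says that its image commutes with $\sigma^\op$. In particular this holds for
\[
\phi^{(2)}(f)^mf^{-m}=(\mathrm{id}\ot\phi)(\Psi(m))\cdot(1\ot\Psi(m)).
\]
The value at $\chi$ is $G\ot G$. So $\sigma$ commutes with $G\ot G$, and it remains to show that $G=\eps$.

The map $G$ preserves heights and $G\ot G$ preserves $R$, so the matrix entries of $G$ define an admissible map with $X=\CC$. Applying Lemma \ref{liouville} to this map shows that $G$ commutes with $\eps_\gamma$ for all $\gamma\in\Pi$. By Lemma \ref{list}(c), $G$ is therefore diagonal. Write $Z=G\eps$ and $Zx_\mu=Z_\mu x_\mu$. Then $Z_\beta=1$, since $T_{\beta\beta}x_\beta=x_\beta$.

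Equation \eqref{inter} says that $\sigma(\eps\ot G)=(G\ot\eps)\sigma$. Hence $\sigma(Z\ot1)=(1\ot Z)\sigma$, so $T_{\beta\mu}=0$ whenever $Z_\mu\ne1$.

We claim that $Z_\mu=1$ whenever $y_\mu=x_\beta\ot x_\mu+q_{\beta\mu}x_\mu\ot x_\beta$ lies in $R$. Otherwise $T_{\beta\mu}=0$, and the component of $\sigma y_\mu=y_\mu$ in $V\ot x_\beta$ gives $T_{\beta\beta}x_\mu=q_{\beta\mu}x_\mu$. Then $Gx_\mu=\eps x_\mu$, a contradiction. The claim covers all $\mu$ with $(\mu,\beta)\ne0$.

Finally, suppose that $(\mu,\beta)=0$ and $Z_\mu\neq1$. In weight $\beta+\mu$, the map $G\ot G$ acts by $Z_\mu$ on $x_\beta\ot x_\mu$ and $x_\mu\ot x_\beta$, and trivially on all other basis tensors. It preserves $R$, and $f_\beta f_\mu\ne0$ in $A$. So $R$ contains a non-zero combination of these two tensors. By \eqref{LS} this is a multiple of $y_\mu$, contradicting the claim.
\end{proof}

\begin{cor}\label{weight}
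The tensor $\sigma(x_\beta\ot x_\gamma)$ has weight $\beta+\gamma$ in each of the following cases:
\begin{enumerate}
\item in types $E_6$ and $E_7$, for all $\beta,\gamma$;
\item in type $D_n$, if the four indices of $\beta,\gamma$ are at most $5$;
\item in type $C_n$, if the four indices are at most $3$ and at most one of them equals $3$.
\end{enumerate}
\end{cor}

\begin{proof}
We may exclude the case where $\beta=\gamma$ is long, since then the tensor is fixed. Let $x_\mu\ot x_\nu$ occur in $\sigma(x_\beta\ot x_\gamma)$. By Propositions \ref{height} and \ref{sign}, Lemma \ref{list}(c) applies to $\lambda=\mu+\nu-\beta-\gamma$.

In type $C_n$, the indices of odd multiplicity are preserved. If there are two of them, the height determines the remaining repeated index. Otherwise the indices are $1,1,2,2$, and again the height determines them.

In type $D_n$, suppose that all coordinates of $\lambda$ are odd. Their sum is zero, so $n$ is even. If $n=6$, the height $\sum i\lambda_i$ is odd. If $n\ge8$, the indices of $\mu,\nu$ include $6,7,8$, and the height of $\lambda$ is positive. So all coordinates are even.

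Thus in types $D$ and $E$ the element $\lambda/2$ lies in the root lattice. Also $|\lambda|^2\le|\mu+\nu|^2+|\beta+\gamma|^2\le14$, so $\lambda/2$ is a root or zero. Having height zero, it is zero.
\end{proof}

\section{The remaining irreducible quantum flag manifolds}

All tensors in this section lie in the range of Corollary \ref{weight}. We write $[\beta\gamma\mu\mid\tilde\beta\tilde\gamma\tilde\mu]$ for the equation obtained by applying both sides of the braid relation to $x_\beta\ot x_\gamma\ot x_\mu$ and comparing the coefficients of $x_{\tilde\beta}\ot x_{\tilde\gamma}\ot x_{\tilde\mu}$.

\subsection{Some coefficients of the braid equation}

For $\beta\ne\gamma$ write
\[
\sigma(x_\beta\ot x_\gamma)=p_{\beta\gamma}\,x_\gamma\ot x_\beta+u_{\beta\gamma}\,x_\beta\ot x_\gamma+\cdots,\qquad t_{\beta\gamma}=p_{\beta\gamma}/q_{\beta\gamma}.
\]
We call $\{\beta,\gamma\}$ an \emph{edge} if the following hold:
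\begin{itemize}
\item $\sigma$ preserves the span of $x_\beta\ot x_\gamma$ and $x_\gamma\ot x_\beta$, and is not the identity on it;
\item $\sigma$ fixes $x_\beta\ot x_\gamma+q_{\beta\gamma}x_\gamma\ot x_\beta$, and at least one of $x_\beta\ot x_\beta$ and $x_\gamma\ot x_\gamma$.
\end{itemize}
For example, this is the case if $\beta$ is long and $(\gamma,\beta^\vee)=1$. An edge is \emph{oriented} $\beta\to\gamma$ if $u_{\beta\gamma}\ne0$, and its \emph{parameter} is $t_{\beta\gamma}t_{\gamma\beta}$. The next lemma is familiar from the classification of charge-conserving braidings \cite{MR}.

\begin{lemma}\label{edge}
\textup{(a)} For an edge, $t_{\beta\gamma}=1-u_{\gamma\beta}\ne0$ and $u_{\beta\gamma}u_{\gamma\beta}=0$. Thus one of $t_{\beta\gamma},t_{\gamma\beta}$ is $1$, and the other is the parameter.

\textup{(b)} If two sides of a triangle of edges are oriented, then so is the third. The three sides then define a total order and have the same parameter.
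\end{lemma}

\begin{proof}
(a) The fixed vector gives $t_{\beta\gamma}=1-u_{\gamma\beta}$. Say $x_\beta\ot x_\beta$ is fixed. Then $[\beta\beta\gamma\mid\beta\gamma\beta]$ and its mirror image give
\[
p_{\beta\gamma}u_{\beta\gamma}u_{\gamma\beta}=p_{\gamma\beta}u_{\beta\gamma}u_{\gamma\beta}=0.
\]
If $p_{\beta\gamma}=p_{\gamma\beta}=0$, then $\sigma$ is the identity on the span. So $u_{\beta\gamma}u_{\gamma\beta}=0$, and invertibility gives $p_{\beta\gamma}p_{\gamma\beta}\neq0$.

(b) The equations $[\beta\gamma\mu\mid\gamma\beta\mu]$ and $[\beta\gamma\mu\mid\beta\mu\gamma]$ are
\[
u_{\beta\gamma}u_{\gamma\mu}+u_{\gamma\beta}u_{\beta\mu}=u_{\gamma\mu}u_{\beta\mu},\qquad
u_{\beta\gamma}u_{\gamma\mu}+u_{\beta\mu}u_{\mu\gamma}=u_{\beta\gamma}u_{\beta\mu}.
\]
If $\beta\to\gamma\to\mu$, they give $u_{\beta\gamma}=u_{\beta\mu}=u_{\gamma\mu}$. If two sides have a common end or a common start, they force the third side to be oriented, and we are in the previous case.
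\end{proof}

For an edge put $\rho_{\beta\gamma}=t_{\gamma\beta}/t_{\beta\gamma}$. It differs from $1$ exactly when the edge is oriented. In an oriented triangle, $\gamma$ is the middle vertex if and only if it has both an incoming and an outgoing side, and then $\rho_{\beta\gamma}=\rho_{\gamma\mu}=\rho_{\beta\mu}$.

Now let $\beta$ be long and let $\beta'\in\Delta$ be orthogonal to it. For those $\nu$ with $\nu'=\beta+\beta'-\nu\in\Delta$, put $z_\nu=x_\nu\ot x_{\nu'}$ and write
\[
\sigma(z_\nu)=\sum\nolimits_\mu m_{\nu\mu}\,z_{\mu'},\qquad s_\nu=m_{\nu\nu}.
\]
Let $\gamma,\mu$ be such roots, different from $\beta$ and $\beta'$, with $\mu=\gamma$ or $\mu\ne\gamma'$. Each of $\gamma,\gamma',\mu,\mu'$ forms an edge with $\beta$. Using Lemma \ref{edge}(a), we obtain
\begin{align}
[\beta\beta\beta'\mid\gamma'\gamma\beta]&:& m_{\beta\gamma}\,(s_\beta t_{\beta\gamma}-p_{\beta\gamma}p_{\beta\gamma'})&=0,\label{e1}\\
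[\beta\gamma\gamma'\mid\beta'\beta\beta]&:& m_{\gamma\beta}\,(s_\beta t_{\gamma\beta}-p_{\beta\gamma}p_{\beta\gamma'})&=0,\label{e2}\\
[\beta\gamma\gamma'\mid\mu'\beta\mu]&:& m_{\gamma\mu}\,p_{\beta\mu'}(u_{\beta\gamma}-u_{\beta\mu})&=m_{\gamma\beta}m_{\beta\mu}\,p_{\mu\beta},\label{e3}\\
[\gamma\beta\gamma'\mid\mu'\mu\beta]&:& m_{\gamma\mu}\,p_{\beta\gamma'}(u_{\mu\beta}-u_{\gamma\beta})&=m_{\gamma\beta}m_{\beta\mu}\,p_{\gamma\beta}.\label{e4}
\end{align}
Taking $\mu=\gamma$ in \eqref{e3} gives
\begin{equation}\label{cycle}
m_{\gamma\beta}m_{\beta\gamma}=0.
\end{equation}

\subsection{The spinor varieties, the Cayley plane and the Freudenthal variety}

In these cases a quadric face consists of $r$ pairs, where $r=3,4,5$ respectively, and any two non-opposite elements form an edge. Within a face, we draw an \emph{arrow} $\beta\Rightarrow\gamma$ if $\gamma\notin\{\beta,\beta'\}$ and $m_{\beta\gamma}\ne0$.

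Put $\pi_{\beta\gamma}=q_{\beta\gamma}q_{\beta\gamma'}$, and let $\beta\in\{i,i'\}$ and $\gamma\in\{j,j'\}$. If $i>j$, then $\pi_{\beta\gamma}=1$. If $i<j$, then $\pi_{i\gamma}=Q$ and $\pi_{i'\gamma}=Q^{-1}$. By \eqref{e1}, \eqref{e2} and their mirror images, an arrow $\beta\Rightarrow\gamma$ gives
\begin{equation}\label{arrow}
s_\beta=\pi_{\beta\gamma}t_{\beta\gamma'}=\pi_{\beta\gamma}t_{\gamma\beta'},\qquad
s_\gamma\,\rho_{\gamma\beta}=\pi_{\gamma\beta}t_{\gamma\beta'},\qquad
\rho_{\gamma\beta}=\rho_{\beta'\gamma'}.
\end{equation}
For fixed $\gamma$, let $w_\nu$ be the coefficient of $z_{\gamma'}$ in $(\sigma-1)z_\nu$. Thus $w_\nu=m_{\nu\gamma}$ for $\nu\ne\gamma'$. Since $\sigma$ fixes the vectors \eqref{face2},
\begin{equation}\label{col}
w_i+w_{i'}=(Q-1)\sum\nolimits_{j<i}w_{j'}\qquad(1\le i\le r).
\end{equation}

\begin{lemma}\label{chain}
After possibly exchanging the labels $r$ and $r'$, either $j\Rightarrow i$ for all $i<j\le r$, or $j'\Rightarrow i'$ for all $i<j\le r$. In both cases $\rho_{ij}=\rho_{j'i'}=Q$ for all $i<j\le r$.
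\end{lemma}

\begin{proof}
If an arrow leaves $1$, then $s_1\ne0$ by \eqref{arrow}. If not, then none leaves $1'$ by \eqref{col}, so $\{1,1'\}$ is an edge and again $s_1\ne0$.

We construct $\beta_j\in\{j,j'\}$, with $\beta_1=1$, such that $\beta_j\Rightarrow\beta_i$ for $i<j$. Suppose that $\beta_1,\dots,\beta_k$ are given, with $k<r$, and apply \eqref{col} to $\gamma=\beta_k$. By \eqref{cycle} we have $w_{\beta_i}=0$ for $i<k$, and so inductively $w_i=w_{i'}=0$ for $i<k$. Hence $w_k=-w_{k'}=\pm s_{\beta_k}\ne0$, and therefore $w_{k+1}+w_{(k+1)'}\ne0$. This gives an arrow $\beta_{k+1}\Rightarrow\beta_k$. The arrows to the earlier $\beta_i$ exist by \eqref{e3}.

For $i<j<k$, equations \eqref{e3} and \eqref{e4} show that $\beta_j$ has an outgoing and an incoming side in the triangle $\{\beta_i,\beta_j,\beta_k\}$. So all the $\rho_{\beta_i\beta_j}$ with $i<j$ have a common value $\rho$. Now \eqref{arrow} reads $s_{\beta_i}\rho=\pi_{\beta_i\beta_j}s_{\beta_j}$. Taking $i=1$ gives
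\[
s_{\beta_2}=\dots=s_{\beta_r}=Q^{-1}\rho\,s_1.
\]
Taking $1<i<j=r$ then gives $\rho=\pi_{\beta_i\beta_r}$. So either $\beta_i=i$ for all $1<i<r$ and $\rho=Q$, or $\beta_i=i'$ for all $1<i<r$ and $\rho=Q^{-1}$.

In the same way we obtain a sequence $\gamma_j$ with $\gamma_1=1'$. Either $\gamma_i=i'$ for all $1<i<r$, with common value $Q^{-1}$, or $\gamma_i=i$ for all $1<i<r$, with common value $Q$. If the first alternative holds for either sequence, the lemma follows from the last identity in \eqref{arrow}. So suppose that $\beta_i=i'$ and $\gamma_i=i$ for $1<i<r$.

If $\beta_r=\gamma_r=\delta$, then the arrows $\delta\Rightarrow1$ and $\delta\Rightarrow2$ give $t_{\delta1'}=s_\delta=t_{\delta2'}$. The edges $\{1',\delta\}$ and $\{2',\delta\}$ are oriented sides of a triangle, so they have the same parameter. Hence $\rho_{1'\delta}=\rho_{2'\delta}$, which says that $Q=Q^{-1}$. This is false.

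If $\beta_r\ne\gamma_r$, then every element other than $1$ and $1'$ has an arrow to one of them. By \eqref{cycle} and \eqref{col}, no arrow leaves $1$ or $1'$. So $\{1,1'\}$ is an edge, and $s_1=1$ or $s_{1'}=1$. But $s_1=Q^2s_{2'}=Q^2t_{2'1'}$. Here $t_{2'1'}\in\{1,Q^{\pm1}\}$, by Lemma \ref{edge} for the triangle $\{1',2',\beta_r\}$. Thus $s_1\ne1$. Likewise $s_{1'}=Q^{-2}t_{21}\ne1$, a contradiction.
\end{proof}

\begin{lemma}\label{noarrow}
Suppose that $\rho_{r-1,\delta}=Q$ for both $\delta\in\{r,r'\}$, or that $\rho_{\delta,(r-1)'}=Q$ for both. Then no arrow ends in $r$ or $r'$.
\end{lemma}

\begin{proof}
We treat the first case, the second being symmetric. By Lemmas \ref{chain} and \ref{edge}(b), we have $\rho_{i\delta}=Q$ for all $i<r$ and both $\delta$.

Suppose that an arrow ends in $\delta$, and take $i$ minimal with $i\Rightarrow\delta$ or $i'\Rightarrow\delta$. By \eqref{col} both arrows exist, so \eqref{e2} gives $t_{i\delta}=t_{i'\delta}$. By \eqref{arrow} we have $\rho_{\delta i'}=\rho_{i\delta'}=Q$. Choose $j<r$ with $j\ne i$. The oriented edges $\{i,\delta\}$ and $\{i',\delta\}$ each share a triangle with the oriented edge $\{j,\delta\}$, so they have the same parameter. Hence $\rho_{i\delta}=\rho_{i'\delta}$, which again says that $Q=Q^{-1}$.
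\end{proof}

\begin{prop}\label{DE}
In types $D_n$ with $n\ge5$, $E_6$ and $E_7$, no braiding has fixed space $R$.
\end{prop}

\begin{proof}
In type $D_n$, consider the ten roots $ij$ with $i<j\le5$. In type $E_6$, consider the roots in $\Delta$ having inner product $1$ with $\alpha_1$. In type $E_7$, consider those having inner product $1$ with both $\alpha_7$ and $\alpha_7+\alpha_6$. In the last two cases these are the weights of the exterior square of $\CC^5$ for a subdiagram of type $A_4$. We label them $ij$ as well, with the same inner products and height differences as in type $D_n$.

For $i<j<k<l$, the six roots with these indices are the last three pairs of a quadric face, which we call $ijkl$. They are labelled
\[
r-2=ij,\quad r-1=ik,\quad\{r,r'\}=\{il,jk\},\quad(r-1)'=jl,\quad(r-2)'=kl .
\]
Indeed, in type $E$ each remaining pair contains one of $\alpha_1$, $\alpha_7$, $\alpha_7+\alpha_6$, which is lower than all ten roots.

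Apply Lemma \ref{chain} to the faces $1234$, $2345$ and $1245$. According to whether $r=15$ or $r=24$ in the last face, consider the following two quadruples $(\beta,\gamma,\mu,\nu)$:
\[
\begin{array}{lll}
r=15: & (25,34,15,14), & (34,25,13,12);\\
r=24: & (14,23,15,25), & (23,14,35,45).
\end{array}
\]
Write $\delta=24$. For each of the two quadruples, Lemma \ref{chain} shows that
\begin{equation}\label{same}
\rho_{\delta\beta}=\rho_{\delta\gamma}=Q^{\pm1}.
\end{equation}
It also shows that $x_\beta\ot x_\nu$ occurs in $\sigma(x_\mu\ot x_\delta)$ or in $\sigma^\op(x_\mu\ot x_\delta)$.

The pair $\{\beta,\gamma\}$ is $\{r,r'\}$ in the face $2345$ in the first case, and in the face $1234$ in the second. By Lemma \ref{noarrow}, the tensors $x_\beta\ot x_\gamma$ and $x_\gamma\ot x_\beta$ occur in the image of no other basis tensor. Moreover $\mu+\gamma-\beta$ and $\mu+\delta-\gamma$ are not in $\Delta$, since they have negative inner product with $\beta$ and $\gamma$ respectively.

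Suppose that $x_\beta\ot x_\nu$ occurs in $\sigma(x_\mu\ot x_\delta)$. After cancelling its coefficient, we obtain
\begin{align*}
[\mu\delta\gamma\mid\beta\gamma\nu]&:& p_{\nu\gamma}\,u_{\beta\gamma}&=u_{\delta\gamma}\,p_{\nu\gamma},\\
[\mu\gamma\delta\mid\beta\gamma\nu]&:& p_{\mu\gamma}\,p_{\gamma\beta}&=p_{\gamma\delta}\,p_{\nu\gamma},\\
[\mu\gamma\delta\mid\gamma\beta\nu]&:& p_{\mu\gamma}\,u_{\gamma\beta}&=u_{\gamma\delta}\,p_{\mu\gamma}.
\end{align*}
Since $\{\nu,\gamma\}$ and $\{\gamma,\delta\}$ are edges, the second equation gives $p_{\mu\gamma}\ne0$. Therefore
\[
u_{\beta\gamma}=u_{\delta\gamma},\qquad u_{\gamma\beta}=u_{\gamma\delta}.
\]
This conclusion is its own mirror image, so it also holds if the term occurs in $\sigma^\op$. The other quadruple gives the same identities with $\beta$ and $\gamma$ exchanged. Hence $u_{\delta\gamma}=u_{\beta\delta}$ and $u_{\gamma\delta}=u_{\delta\beta}$. So $\rho_{\delta\gamma}=\rho_{\delta\beta}^{-1}$, contradicting \eqref{same}.
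\end{proof}

\subsection{The Lagrangian Grassmannians}

\begin{prop}\label{C}
In type $C_n$ with $n\ge3$, no braiding has fixed space $R$.
\end{prop}

\begin{proof}
Here $v=q^2$. Put $a=11$, $b=12$, $c=22$, $d=13$ and $e=23$, and abbreviate $x_\beta\ot x_\gamma$ to $\beta\gamma$. By \eqref{LS} and Lemma \ref{face}, the space $R$ contains
\[
aa,\quad cc,\quad ab+v\,ba,\quad bc+v\,cb,\quad ac+ca,\quad bb+ca,\quad ae+ea,\quad be+q\,eb .
\]
Applying the Chevalley generator of weight $e_3-e_2$ to $bc+v\,cb$ shows that $R$ also contains $cd+dc+\zeta\,eb$, where $\zeta$ is a non-zero multiple of $q-q^{-1}$.

The pairs $\{a,b\}$, $\{b,c\}$, $\{a,d\}$ and $\{c,e\}$ are edges. By Proposition \ref{sign} and its mirror image,
\begin{equation}\label{even}
t_{\beta\gamma}\ne0\quad\text{and}\quad\chi(t_{\beta\gamma})=1
\end{equation}
for any two distinct roots among these five, at least one of which is $a$ or $c$.

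\emph{Step 1.} In weight $a+c$, the relations give $m_{ba}=p_{ac}\ne0$. So $m_{ab}=0$ by \eqref{cycle}. Using the relations again, $bb$ does not occur in the image of $\sigma-1$ on this weight space. In particular $\{a,c\}$ is an edge. If $\{a,b\}$ were not oriented, then \eqref{e2} and its mirror image would give $t_{ac}=Q$ and $t_{ca}=Q^{-1}$, contrary to Lemma \ref{edge}(a). So $\{a,b\}$ is oriented.

\emph{Step 2.} For $\beta,\gamma\in\{a,b,c\}$, restrict $T_{\gamma\beta}$ to the span $W$ of $x_d$ and $x_e$. By weight, the $T_{\beta\beta}$ are diagonal and $T_{ac}=T_{ca}=0$. The operators $T_{ba},T_{cb}$ are multiples of the matrix unit $x_e\mapsto x_d$, while $T_{ab},T_{bc}$ are multiples of $x_d\mapsto x_e$. We claim that $T_{ba}=T_{bc}=0$ on $W$.

Since $\phi$ is an algebra map, the following hold on $W$:
\begin{gather*}
T_{ba}T_{aa}=vT_{aa}T_{ba},\qquad T_{cc}T_{ba}=vT_{ba}T_{cc},\qquad T_{ba}T_{bc}=-T_{bc}T_{ba},\\
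T_{ba}T_{ab}=Q\,T_{ab}T_{ba},\qquad T_{bb}^2=T_{cc}T_{aa}+[T_{cb},T_{ab}]-T_{bc}T_{ba}.
\end{gather*}
Suppose that $T_{ba}\ne0$. The first two identities show that $T_{cc}T_{aa}$ is a scalar, which is non-zero by \eqref{even}. The next two give $T_{bc}=T_{ab}=0$, and the last gives $p_{bd}=\pm p_{be}\ne0$. On the other hand, by Step 1 the equation $[bae\mid dbb]$ reduces to $p_{bd}\,t_{ab}=p_{ba}\,p_{be}$. Applying $\chi$ gives $1=-1$.

So $T_{ba}=0$. Exchanging $a$ with $c$, $d$ with $e$, and $v$ with $v^{-1}$, the same argument gives $T_{bc}=0$.

By Lemmas \ref{exp} and \ref{list}(a), $\phi(f_b)$ is invertible over $A[f_b^{-1}]$. Project onto the subalgebra generated by $f_a$, $f_b^{\pm1}$ and $f_c$, sending the other generators to zero. Then $\phi(f_b)$ remains invertible, and it restricts to $T_{bb}\ot f_b$ on $W$. Hence $p_{bd}$ and $p_{be}$ are non-zero. By the mirror image, so are $p_{db}$ and $p_{eb}$.

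\emph{Step 3.} By Step 2 and its mirror image, $db$ does not occur in $\sigma(ae)$, and $bd$ does not occur in $\sigma(ea)$. As $ae+ea$ is fixed, $\sigma$ preserves the span of $ae$ and $ea$.

Likewise $eb$ does not occur in $\sigma(cd)$, and $be$ does not occur in $\sigma(dc)$. Since $be+q\,eb$ and $cd+dc+\zeta\,eb$ are fixed, and $p_{be}p_{eb}\ne0$, it follows that $eb$ occurs in $\sigma(dc)$ and $be$ occurs in $\sigma(cd)$. Now apply \eqref{cycle} and its mirror image with $(\beta,\beta',\gamma)=(c,d,e)$. They show that $dc$ does not occur in $\sigma(eb)$, and $cd$ does not occur in $\sigma(be)$. As $be+q\,eb$ is fixed, $\sigma$ preserves the span of $be$ and $eb$.

\emph{Step 4.} Consider tensors in $x_a,\dots,x_e$ having at most one factor from $W$. By Steps 1 and 3, on these tensors $\sigma$ is the sum of an operator which strictly increases the sum of the squared heights and the operator
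\[
\sigma^0(\beta\beta)=\beta\beta,\qquad \sigma^0(\beta\gamma)=p_{\beta\gamma}\,\gamma\beta+u_{\beta\gamma}\,\beta\gamma .
\]
So $\sigma^0$ is invertible and satisfies the braid relation there. It fixes the lowest-order terms $\beta\gamma+q_{\beta\gamma}\gamma\beta$ of the elements of $R$. All sides of the triangles $\{a,b,d\}$ and $\{a,b,e\}$ are therefore edges for $\sigma^0$.

The common side $\{a,b\}$ is oriented, with parameter in $\ker\chi$. So Lemma \ref{edge}, applied to $\sigma^0$, gives
\[
\chi(t_{bd})=\chi(t_{db})=\chi(t_{be})=1.
\]
Finally, since $eb$ occurs in $\sigma(dc)$, the equation $[bdc\mid ebb]$ for $\sigma$ reduces to $p_{be}\,t_{db}=p_{bd}\,p_{bc}$. This says that $t_{be}t_{db}=v\,t_{bd}t_{bc}$. Applying $\chi$ gives $1=-1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Theorem \ref{positive} shows that (3) implies (2), and (2) clearly implies (1).

Suppose that (1) holds. The two algebras are finite-dimensional, connected graded and generated in degree one. Each is therefore isomorphic to the graded algebra of its radical filtration, and so they are isomorphic as graded algebras. Transporting the braiding to $V$ and changing its sign, we obtain a braiding $\sigma$ with $\ker(1-\sigma)=R$. By Propositions \ref{DE} and \ref{C}, the flag manifold is a Grassmannian or a quadric. \qed

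\end{document}
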